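# Projective synchronization in fractional order chaotic systems without control and with exponentially small gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projective synchronization of fractional order chaotic systems, and its control by a very weak feedback, were reported by C. Li on the basis of simulations. We give a rigorous theory for partially linear systems that contract areas and whose master is bounded and stays away from the invariant axis. For an order $\alpha$ close to 1, the uncontrolled slave follows the master, with a slowly drifting scaling factor, up to times $e^{c_0/(1-\alpha)}$. Li's feedback fixes the scaling factor for all time once its gain exceeds $Ce^{-c_0/(1-\alpha)}$. This form of the threshold is optimal: in contrast to the integer order case, a smaller positive gain can leave the slave unbounded. If the master has zero mean in a quantitative sense, every positive gain works, and systems started from rest synchronize for all time without control.

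---

Derivatives of non-integer order describe media with long memory, such as viscoelastic materials and dielectrics [1, 2]. Chaos in equations containing them has been studied mostly by simulation. In [3] a chaotic attractor was found in a fractional Chua circuit, and in [4] one was found in the fractional Chen system. Rigorous results on long time behavior are scarcer. In [5], stability was proved for linear systems whose coefficients are small perturbations of a constant stable matrix. In [6], it was shown that a nontrivial solution of a Caputo equation of order $\alpha$, with a Lipschitz right side vanishing at the origin, cannot be $O(t^{-\sigma})$ for any $\sigma>\alpha$.

Coupled chaotic systems can synchronize [7], and in [8] it was found that partially linear ones can do so up to a constant factor. This is called projective synchronization. In [9] it was traced to the contraction of areas by the linear part, and in [10] the factor was controlled by feedback.

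In [11], Li carried these observations over to fractional order. His simulations of the Chen system with $\alpha=0.9$ showed projective synchronization without control. They also showed that a linear feedback with gain as small as $0.01$ selects the factor. The theoretical analysis was left open. Later papers treat controllers designed to make the error equation stable by itself [12–14], by cancelling its time dependent terms or by dominating them. To our knowledge, no proof covers zero or small gain. The integer order proofs use Liouville's formula and the fact that a gain $k$ multiplies the error by $e^{-kt}$, and both fail for a fractional derivative. Here we treat zero and small gain, and we determine how small the gain can be.

We consider

$$
\begin{aligned}
D^\alpha u_m&=M(z)u_m,\\
D^\alpha z&=f(u_m,z),\\
D^\alpha u_s&=M(z)u_s+k(\beta^*u_m-u_s),
\end{aligned}\tag{1}
$$

where $u_m,u_s\in\mathbb R^n$ are the master and slave states, $n\ge2$, $M$ is continuous and $k\ge0$. Projective synchronization means that $u_s-\beta u_m\to0$ for a constant $\beta$. The error $\mathbf e=u_s-\beta^*u_m$ obeys $D^\alpha\mathbf e=(M-k)\mathbf e$. When $k=0$ we take $\beta^*=0$.

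Throughout, $0<\alpha<1$ and $\epsilon=1-\alpha$. For an initial time $t_0$,

$$
D^\alpha u=\frac{d}{dt}I^\epsilon\big(u-u(t_0)\big),\qquad I^\epsilon g(t)=\frac1{\Gamma(\epsilon)}\int_{t_0}^t(t-s)^{\epsilon-1}g(s)\,ds .
$$

We allow two ways of starting the system.

- **(C)** The Caputo problem. Here $t_0=0$, the initial values are given, and we put $d_0=|\mathbf e(0)|$.
- **(R)** A start from rest. All states vanish at $t_0=-1$, their fractional derivatives on $[-1,0]$ are bounded inputs, and (1) holds for $t>0$. We put $d_0=\sup_{[-1,0]}(|\mathbf e|+|D^\alpha\mathbf e|)$.

In case (R), $D^\alpha$ is the Riemann–Liouville derivative with zero initial values. This is the setting of the transfer function $1/s^\alpha$ used in [11].

Our standing hypothesis involves a constant $N\geq1$.

**(H)** For $t\ge0$, $\|M(z(t))\|\le N$ and $1/N\le|u_m(t)|\le N$. Any two solutions of the ordinary equation $\dot p=M(z(t))p$ satisfy

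$$|p_1\wedge p_2|(t)\le Ne^{-(t-s)/N}|p_1\wedge p_2|(s),\qquad t\ge s\ge0 .$$

In case (R), also $|u_m|+|D^\alpha u_m|\le N$ on $[-1,0]$.

Nothing is assumed about the temporal pattern of $z$, which may be chaotic. The area condition holds if the two largest eigenvalues of $(M+M^T)/2$ have sum at most $-1/N$ [15]. For $n=2$ this sum is the trace. The Chen system has $u=(x,y)$ and

$$M(z)=\begin{bmatrix}-a&a\\ c-a-z&c\end{bmatrix},$$

with trace $c-a=-7$ for $(a,b,c)=(35,3,28)$. For it, and for the Lorenz system, (H) asks only that the master be bounded and stay away from the $z$ axis. Some condition of this kind is necessary: the Chen master at the origin needs a gain above the eigenvalue $(\sqrt{2989}-7)/2\approx23.8$ of $M(0)$.

We call the master *balanced* if one of the following holds.

- **(B1)** $\left|\int_s^tu_m\right|\le N(1+t-s)^{1/2}$ for $t\ge s\ge0$.
- **(B2)** The master is random and satisfies (H) with a nonrandom $N$. For every nonrandom $\phi:\mathbb R\to\mathbb R^n$ with compact support in $[0,\infty)$ and total variation $\operatorname{Var}\phi<\infty$,
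$$\mathbb E\exp\int\phi\cdot u_m\,dt\le N\exp\big(N\|\phi\|_2^2+N\operatorname{Var}\phi\big).$$

Condition (B2) models chaos that visits two symmetric wings equally often. By Hoeffding's inequality, it holds for a signal that runs on each unit interval through one of two loops with opposite time averages, chosen by coin tossing. Concentration inequalities of this type are known for many hyperbolic maps [16]. Under (B1), the probabilistic statements below are ordinary pointwise ones.

The positive constants $C,c_0,\gamma$ depend only on $N$ and $n$, and $C$ may change from line to line. We first state the result without control.

**Theorem 1.** *Assume (H), $k=0$ and $\epsilon\le c_0$.*

*(a) There is a function $\beta(t)$ such that, for $0\le t\le e^{c_0/\epsilon}$,*
$$|u_s-\beta(t)u_m|+|\dot\beta(t)|\le Cd_0\big(e^{-\gamma t}+\epsilon(1+t)^{-\alpha}\big).$$
*On the same interval, $|u_s-\beta_0u_m|\le Cd_0\big(e^{-\gamma t}+\epsilon\log(2+t)\big)$ for a constant $\beta_0$.*

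*(b) Suppose the master is balanced and the start is (R). Then almost surely, for all slave data, there is a constant $\beta$ with $u_s-\beta u_m\to0$. For $d_0\le1$, the root mean square of this difference is at most $C(1+t)^{1/2-\alpha}$.*

With the feedback switched on we obtain the following.

**Theorem 2.** *Assume (H), and let $\beta^*$ be arbitrary.*

*(a) For every $\alpha\in(0,1)$ and every $k\ge Ce^{-c_0/\epsilon}$, we have $\sup_{t\ge0}|\mathbf e|\le Cd_0$ and $\mathbf e(t)=O(t^{-\alpha})$.*

*(b) If the master is balanced and $\epsilon\le c_0$, then for every $k>0$ we have $\mathbf e\to0$ almost surely. For $d_0\le1$, its root mean square is $O(t^{-\alpha})$.*

By [6], the exponent $\alpha$ cannot be improved for start (C). Our third result shows that the exponentially small threshold is real.

**Theorem 3.** *There is an $N$ such that, for every $\alpha$ close to 1, some autonomous system (1) with $n=4$ has a bounded master with start (C) that satisfies (H) and has the following property. Whenever $0\le k\le\frac12\,3^{-1/\epsilon}$, the slave is unbounded for all $u_s(0)$ outside a hyperplane.*

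Let $k_c(\alpha)$ be the least gain above which all systems satisfying (H), with this $N$ and $n=4$, synchronize. For $\alpha=1$ it is zero. Theorems 2 and 3 give

$$\log\frac1{k_c(\alpha)}\asymp\frac1{1-\alpha}\qquad(\alpha\to1).$$

They also show that the time restriction in Theorem 1(a) and the balance in Theorem 2(b) cannot be dropped.

For the proofs, we write the fractional equation as an ordinary one with a small memory term. Let $*$ be convolution on $[0,t]$, let $\delta$ be the unit mass at 0, and put

$$w_\sigma(t)=(1+t)^{-\sigma},\qquad \omega(t)=\min(t^{-1/3},t^{-1-\alpha}),\qquad \nu(t)=\frac{\alpha\,t^{-1-\alpha}}{\Gamma(\epsilon)},\qquad \mu=\tfrac12+\alpha .$$

Let $\kappa_k$ be the function with Laplace transform $1/(\lambda^\alpha+k)$. For $k>0$ it is positive and $O(t^{-1-\alpha})$, and $k\int_t^\infty\kappa_k=E_\alpha(-kt^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function [1, 2]. Put $\theta=\kappa_1-e^{-t}$.

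**Lemma 1.** *For $3/4\le\alpha<1$, we have $|\theta|\le C\epsilon\,\omega$ and $|\theta-\nu|\le C\epsilon\,t^{-3/2-\alpha}$.*

*Proof.* We invert
$$\hat\theta(\lambda)=\frac{\lambda-\lambda^\alpha}{(1+\lambda)(1+\lambda^\alpha)}$$
along the rays $\arg\lambda=\pm3\pi/4$. On them the denominator is comparable to $(1+|\lambda|)(1+|\lambda|^\alpha)$, and
$$|\lambda-\lambda^\alpha|=\Big|\int_\alpha^1\lambda^p\log\lambda\,dp\Big|\le\epsilon|\log\lambda|\max(|\lambda|,|\lambda|^\alpha).$$
Treating $|\lambda|\le1$ and $|\lambda|\ge1$ separately gives
$$|\hat\theta|\le C\epsilon|\lambda|^{-2/3},\qquad |\hat\theta-(\lambda-\lambda^\alpha)|\le C\epsilon|\lambda|^{1/2+\alpha}.$$
The first bound yields $|\theta|\le C\epsilon t^{-1/3}$. By Hankel's formula, the contour integral of $\lambda-\lambda^\alpha$ is $\nu$, so the second yields the estimate of $\theta-\nu$. Finally, $\nu\le2\epsilon t^{-1-\alpha}$. ∎

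Solving $u+D^\alpha u=g$ by means of $\kappa_1$, we obtain for $t\ge0$

$$u=V_u+\varphi_u+\theta*(u+D^\alpha u),\qquad \dot V_u=-V_u+u+D^\alpha u,\qquad V_u(0)=u^0. \tag{2}$$

In case (C), $u^0=u(0)$ and $\varphi_u=u(0)\int_t^\infty\theta$. In case (R), $u^0=\int_{-1}^0e^sg(s)\,ds$ and $\varphi_u=\int_{-1}^0\theta(t-s)g(s)\,ds$. Hence

$$|\mathbf e^0|\le d_0,\qquad|\varphi_{\mathbf e}|\le C\epsilon d_0w_\sigma,\qquad|\varphi_{u_m}|\le C\epsilon w_\sigma,$$

where $\sigma=\alpha$ in case (C) and $\sigma=1+\alpha$ in case (R).

The next lemma separates the scaling factor from the rest of the error. Its first step is the classical use of area contraction [9, 15]. Write $B=I+M$ and $F=Bu_m$, and introduce the measures $P=\delta+ke^{-kt}$ and $G=\delta+e^{-\gamma t}$. Their masses are bounded independently of $k$.

**Lemma 2.** *Assume (H), let $\epsilon$ be small and let $0\le k\le4N$. There is a function $\beta(t)$ such that $r=\mathbf e-\beta u_m$ and $q=P*|r|$ satisfy*

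$$|\beta|\le Ce^{-kt}*|r|,\qquad|\dot\beta|+k|\beta|\le Cq, \tag{3}$$

$$|r|\le Cd_0e^{-\gamma t}+C\,G*\big[\epsilon(d_0+|\beta|)w_\sigma+\epsilon\,\omega*q+|J|\big], \tag{4}$$

*where*

$$J(t)=\int_0^t\theta(t-s)\big(\beta(t)-\beta(s)\big)F(s)\,ds .$$

*Proof.* Let $u=u_m$ and $v=V_u$. By (2), $|u-v|\le C\epsilon$, so $|v|$ is bounded above and below. Also $\dot v=Mv+B(u-v)$. Put $\ell=v^T/|v|^2$.

We claim that the propagator of $\dot\rho=(M-v\ell)\rho$ is bounded by $Ce^{-\gamma(t-s)}$ for some $\gamma>0$. Let $\tilde M=M+B(u-v)\ell$, so that $\dot v=\tilde Mv$ and $\|\tilde M-M\|\le C\epsilon$. Areas obey a linear equation whose matrix depends linearly on $M$. By Gronwall's inequality, $\tilde M$ therefore still contracts areas exponentially.

If $\dot\rho=(\tilde M-v\ell)\rho$, then $v\wedge\rho$ obeys the area equation of $\tilde M$. So the component $\rho_\perp$ orthogonal to $v$ decays exponentially. Since $\ell v=1$, we have $(\dot\ell+\ell\tilde M)v=0$, and thus
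$$\frac{d}{dt}(\ell\rho)=-\ell\rho+(\dot\ell+\ell\tilde M)\rho_\perp .$$
Hence $\ell\rho$ decays exponentially too. A second use of Gronwall's inequality replaces $\tilde M$ by $M$ and proves the claim.

Now define $\beta$ by
$$\dot\beta=-k\beta+\ell(\mathbf e-\beta u),\qquad\beta(0)=0 .$$
This gives (3). Split $r=\rho+h$ with $\rho=V_{\mathbf e}-\beta v$. Since $\mathbf e+D^\alpha\mathbf e=(B-k)r+\beta F-k\beta u$, Eq. (2) gives

$$h=\varphi_{\mathbf e}-\beta\varphi_u+\theta*\big((B-k)r-k\beta u\big)-J,$$

$$\dot\rho=(M-v\ell-k)\rho+(B-v\ell-k)h-k\beta(u-v),\qquad\rho(0)=\mathbf e^0 .$$

Variation of constants, the claim and Lemma 1 give (4). The last term of $\dot\rho$ is absorbed because $e^{-\gamma t}\le C\omega$. ∎

By Fubini's theorem,

$$J(t)=\int_0^tK(t,s)\dot\beta(s)\,ds,\qquad K(t,s)=\int_0^s\theta(t-s')F(s')\,ds',\qquad|K(t,s)|\le C\epsilon\,w_\alpha(t-s). \tag{5}$$

The last bound is not integrable. Its integral up to time $T$ is of order $T^\epsilon-1$, which is the origin of the exponential scales. For a balanced master, $K$ is smaller.

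**Lemma 3.** *Assume (H) and $\alpha\ge3/4$, and let the master be balanced. For $t_1\ge s_1\ge t_2\ge\dots\ge t_j\ge s_j\ge0$,*

$$\Big(\mathbb E\prod_{i=1}^j|K(t_i,s_i)|^2\Big)^{1/2}\le\prod_{i=1}^jC\epsilon\,w_\mu(t_i-s_i).$$

*Proof.* Put $\tau_i=t_i-s_i$. Factors with $\tau_i\le1$ are covered by (5), so assume all $\tau_i>1$. By Lemma 1, replacing $\theta$ by $\nu$ changes $K(t_i,s_i)$ by at most $C\epsilon\tau_i^{-\mu}$.

If $g$ satisfies a bound of the form (B1), integration by parts gives

$$\Big|\int_0^{s}\nu(t-s')g(s')\,ds'\Big|\le C\epsilon(t-s)^{-\mu}\qquad(t-s\ge1). \tag{6}$$

The elementary Hölder estimate for $I^\epsilon$ gives, for any bounded solution,

$$\Big|\int_s^tD^\alpha u\Big|\le C(t-s)^\epsilon\sup|u|. \tag{7}$$

So (6) applies to $F-u_m=D^\alpha u_m$. Under (B1) it also applies to $u_m$, and the lemma follows.

Under (B2), we have shown that $|K(t_i,s_i)|\le C\epsilon\tau_i^{-\mu}(1+|X_i|)$, where
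$$X_i=\int\psi_iu_m,\qquad\psi_i(s)=\tau_i^\mu(t_i-s)^{-1-\alpha}\,1_{[0,s_i]}(s).$$
Each $\psi_i$ has variation at most 2. We claim that $\|\sum_i\psi_i\|_2^2\le Cj$.

For $x\in[s_i,t_i]$,
$$\psi_i(s)\le\tau_i^{-1/2}\min\big(1,(\tau_i/|x-s|)^{1+\alpha}\big).$$
Hence $\int g\psi_i\le C\tau_i^{1/2}\mathcal Mg(x)$ for $g\ge0$, where $\mathcal M$ is the Hardy–Littlewood maximal operator [17]. Averaging over $x$ gives $\int g\psi_i\le C\|\mathcal Mg\|_{L^2(s_i,t_i)}$. These intervals do not overlap, so
$$\int g\sum_i\psi_i\le C\sqrt j\,\|\mathcal Mg\|_2\le C\sqrt j\,\|g\|_2,$$
and the claim follows by duality.

Finally, $(1+|X|)^2\le\sum_{\eta\in\{\pm2\}^n}e^{\eta\cdot X}$. Expand the product over $i$ and apply (B2) to each function $\phi=\sum_i\eta_i\psi_i$. This gives $\mathbb E\prod_i(1+|X_i|)^2\le2^{nj}Ne^{Cj}$, as required. ∎

We also need a standard renewal estimate. Its density hypothesis is preserved by convolution of finite measures.

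**Lemma 4.** *Let $\mathcal K$ be a positive measure on $[0,\infty)$ of mass at most $1/4$, which for large $t$ has a density $O(t^{-p})$ with $p>1$. Let $q\ge0$ be locally bounded with $q\le g+\mathcal K*q$. Then $\sup q\le\frac43\sup g$. If $g\le Aw_\alpha$, then $q=O(t^{-\alpha})$.*

*Proof.* The first statement is immediate. Splitting the convolution at $t/2$ gives $\mathcal K*w_\alpha\le(2^\alpha/4+o(1))w_\alpha\le\frac34w_\alpha$ for $t\ge t_*$. So the supremum $m$ of $q/w_\alpha$ on any interval $[0,t]$ satisfies $m\le\max\big(\sup_{[0,t_*]}q/w_\alpha,\ A+\frac34m\big)$. ∎

From now on $T=e^{c_0/\epsilon}$, with $c_0\le1/4$ to be chosen small. For $\epsilon\le c_0$,

$$T^\epsilon\le e,\qquad\epsilon\Big(1+\int_0^Tw_\alpha\Big)=\epsilon+(1+T)^\epsilon-1\le Cc_0 . \tag{8}$$

The following bounds are obtained by splitting at $t/2$:

$$(G+\omega)*w_p\le Cw_p\quad(p=\alpha,\mu),\qquad w_\mu*w_\mu\le Cw_\mu,\qquad w_\alpha*w_\alpha\le Cw_\alpha\int_0^tw_\alpha .$$

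*Proof of Theorem 1.* Here $q=|r|$. By (3), $|\beta|w_\sigma\le Cw_\sigma*q$.

(a) Equations (4) and (5) give
$$q\le Cd_0(e^{-\gamma t}+\epsilon w_\alpha)+\mathcal Lq,\qquad\mathcal Lq=C\epsilon\,G*(\omega+w_\alpha)*q .$$
We have $\mathcal Le^{-\gamma t}\le C\epsilon w_\alpha$. By (8), also $\mathcal Lw_\alpha\le\frac12w_\alpha$ on $[0,T]$ when $c_0$ is small. Iteration yields $q\le Cd_0(e^{-\gamma t}+\epsilon w_\alpha)$ there, which with (3) is the first estimate.

Write $\dot\beta=b_1+b_2$ with $|b_1|\le Cd_0e^{-\gamma t}$ and $|b_2|\le Cd_0\epsilon w_\alpha$, and take $\beta_0=\int_0^Tb_1$. The second estimate follows, because $(1+t)^\epsilon-1\le C\epsilon\log(1+t)$ on $[0,T]$.

(b) Now $\sigma=1+\alpha$, so $w_\sigma\le\omega$. Equations (4) and (5) give

$$q\le d_0g+\mathcal Aq,\qquad\mathcal Aq=C\,P*G*\Big[\epsilon q+\epsilon\,\omega*q+\int_0^t|K(t,s)|q(s)\,ds\Big], \tag{9}$$

with $g=Cw_\mu$. The term $\epsilon q$ is included for later use.

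On a bounded interval, $\mathcal A$ is a contraction in the norm $\sup e^{-\lambda t}|q|$ for large $\lambda$, since its instantaneous part is $O(\epsilon)$. Therefore $q\le d_0q^*$, where $q^*=\sum_{j\ge0}\mathcal A^jg$ depends only on the master.

Each $\mathcal A^jg$ is a sum of integrals over decreasing chains of times. The only random factors are values $|K(t_i,s_i)|$ on non-overlapping intervals. Minkowski's inequality and Lemma 3 thus give

$$\big(\mathbb E\,q^*(t)^2\big)^{1/2}\le\sum_{j\ge0}(\mathcal K^{*j}*g)(t),\qquad\mathcal K=C\epsilon\,P*G*(\delta+\omega+w_\mu). \tag{10}$$

Since $P=\delta$, we have $\mathcal K*w_\mu\le\frac12w_\mu$ for small $\epsilon$. So the sum in (10) is at most $Cw_\mu$, and $q^*\in L^1\cap L^2$ almost surely. By (3), $\beta(t)$ has a limit $\beta$, and
$$|u_s-\beta u_m|\le Cd_0\Big(q^*(t)+\int_t^\infty q^*\Big).$$
This gives the root mean square estimate.

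The convolution of two $L^2$ functions tends to zero, and $\omega+w_\alpha\in L^2$. So the bracket in (4) tends to zero, and $r\to0$ almost surely. ∎

*Proof of Theorem 2.* First let $k\ge4N$, with any $\alpha$. Solving $D^\alpha\mathbf e+k\mathbf e=M\mathbf e$ gives
$$|\mathbf e|\le2d_0E_\alpha(-kt^\alpha)+N\kappa_k*|\mathbf e|,$$
and Lemma 4 applies. This also settles (a) for $\epsilon>c_0$, provided the constant $C$ in the threshold is at least $4eN$. It remains to consider $\epsilon\le c_0$ and $k\le4N$.

(a) Let $k\ge1/T$, so that $|\beta|\le CTq$ by (3). In $J$, we use $|\beta(t)-\beta(s)|\le\int_s^t|\dot\beta|$ when $t-s\le T$. When $t-s>T$, we use $|\beta(t)|+|\beta(s)|$ instead. This gives
$$|J|\le C\epsilon\big(w_\alpha1_{[0,T]}+T^\epsilon\delta+T\omega1_{(T,\infty)}\big)*q .$$
The term $\epsilon|\beta|w_\alpha$ has the same bound: use the first kernel for $t\le T$ and the second for $t>T$. Convolving (4) with $P$, we obtain $q\le g+\mathcal K*q$ with

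$$g=Cd_0\,P*(e^{-\gamma t}+\epsilon w_\alpha),\qquad\mathcal K=C\epsilon\,P*G*\big(\delta+\omega+w_\alpha1_{[0,T]}+T\omega1_{(T,\infty)}\big).$$

The last kernel has mass $T^\epsilon/\alpha$. By (8), the mass of $\mathcal K$ is at most $Cc_0\le1/4$. Lemma 4 gives $q\le Cd_0$ and $q=O(t^{-\alpha})$. Since $|\mathbf e|\le CTq$, the decay follows.

For the uniform bound, convolve the inequality for $q$ with $e^{-kt}$ and apply Lemma 4 again:
$$\sup|\beta|\le C\sup(e^{-kt}*g)\le Cd_0\Big(1+\epsilon\int_0^Tw_\alpha+\epsilon\,w_\alpha(T)/k\Big)\le Cd_0 .$$

(b) Fix $k>0$, and choose $t_k$ with $w_\alpha(t_k)\le k$. For $t\ge t_k$, (3) gives $|\beta|w_\alpha\le Cq$. For $t\le t_k$, Gronwall's inequality gives $|\beta|\le C_kd_0$ with a nonrandom $C_k$. So (9) and (10) hold with $g=C_kw_\alpha$.

The measure in (10) has mass at most $C\epsilon\le1/4$, independently of $k$, and density $O(t^{-\mu})$. By Lemma 4, the sum in (10) is $O(t^{-\alpha})$. This gives the root mean square estimate, since $|\mathbf e|\le C(1+1/k)q$.

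As $2\alpha>1$, we have $q^*\in L^2$ almost surely. Then $\beta\to0$ by (3), and $r\to0$ by (4) as before. ∎

*Proof of Theorem 3.* Write $u=(\zeta,\xi,\chi)\in\mathbb C\times\mathbb R\times\mathbb R$. Put $\Lambda=e^{i\pi\alpha/2}$, $S(t)=E_\alpha(-t^\alpha)$ and $Y=e^{-it}\zeta-\xi$. The linear part of the system is

$$D^\alpha\zeta=\Lambda\zeta+e^{it}\overline Y+\psi(t)\chi,\qquad D^\alpha\xi=2\operatorname{Re}Y,\qquad D^\alpha\chi=-\chi, \tag{11}$$

where $\psi=(D^\alpha e^{it}-\Lambda e^{it})/S$. By construction, $u_m=(e^{it},1,S)$ is a solution.

We first check (H). Let $\bar\nu(t)=\int_t^\infty\nu=t^{-\alpha}/\Gamma(\epsilon)$. Integration by parts gives
$$D^\alpha e^{it}-\Lambda e^{it}=-i\int_0^\infty\bar\nu(t+s)e^{-is}\,ds=-\bar\nu(t)+O(\nu(t)).$$
On bounded intervals, the left side is bounded uniformly in $\alpha$. Lemma 1 gives both $S=e^{-t}+O(\epsilon)$ and $S=e^{-t}+\bar\nu+O(\epsilon t^{-\mu})$. Hence $\psi$ is bounded uniformly for small $\epsilon$, and $\psi\to-1$ as $t\to\infty$.

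In the ordinary equation $\dot p=Mp$, replace $\Lambda$ by $i$. It becomes
$$\dot Y=-Y+e^{-it}\psi\chi,\qquad\dot\chi=-\chi,\qquad\dot\xi=2\operatorname{Re}Y .$$
Its propagator is a bounded matrix of rank one plus $O(e^{-(t-s)/2})$, so it contracts areas exponentially. Restoring $\Lambda=i+O(\epsilon)$ preserves this. Thus (H) holds with $N$ independent of $\alpha$.

To make the system autonomous, let $D^\alpha z_1=\Lambda z_1$ and $D^\alpha z_2=-z_2$, with $z_1(0)=z_2(0)=1$. Then $z_1=E_\alpha(\Lambda t^\alpha)=e^{it}/\alpha+o(1)$ [2], and $z_2=S$ decreases strictly from 1 to 0. The functions $e^{it}-\alpha z_1$ and $\psi$ have limits as $t\to\infty$, so they are continuous functions of $z_2\in[0,1]$. Thus the matrix in (11) is a continuous function of $z$.

The error solves (11) with $-k\mathbf e$ added. Take $\mathbf e(0)=(0,1,0)$, so that $\chi\equiv0$. Put $\lambda_1=3^{-1/\epsilon}$, and suppose that $\mathbf e=O(e^{\lambda_1t})$. For real $\lambda>\lambda_1$, the Laplace transforms of $Z=e^{-it}\zeta$ and $\xi$ satisfy
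$$A\hat Z=\overline{\hat Z}-\hat\xi,\qquad(\lambda^\alpha+k)\hat\xi-\lambda^{\alpha-1}=2(\operatorname{Re}\hat Z-\hat\xi),$$
where $A=(\lambda+i)^\alpha-\Lambda+k$. For small $\lambda$, the first equation gives $\hat Z=(1+\bar A)\hat\xi/(1-|A|^2)$. Therefore

$$\Delta(\lambda)\,\hat\xi(\lambda)=\lambda^{\alpha-1},\qquad\Delta(\lambda)=\lambda^\alpha+k-2\,\frac{\operatorname{Re}A+|A|^2}{1-|A|^2}. \tag{12}$$

Now $A=k+\alpha e^{-i\pi\epsilon/2}\lambda+O(\lambda^2)$. For $0\le k\le\lambda/2$, this gives
$$\frac{\Delta(\lambda)}{\lambda}=\lambda^{-\epsilon}-2-\frac k\lambda+O(\epsilon+\lambda).$$
For small $\epsilon$ and $k\le\lambda_1/2$, this is positive at $\lambda_1$ and negative at $\lambda_2=(3/2)^{-1/\epsilon}$. So $\Delta$ vanishes at a point of $(\lambda_1,\lambda_2)$, contradicting (12).

The initial errors for which $\mathbf e=O(e^{\lambda_1t})$ therefore form a proper linear subspace. Outside it the slave is unbounded. ∎

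Finally, we show that the hypotheses are met by chaotic solutions of autonomous fractional systems. The argument for (b) below is the usual covering argument for horseshoes, as in [18].

**Proposition.** *Let $M$ and $f$ be smooth, and let the two largest eigenvalues of $(M+M^T)/2$ have negative sum. In each case below, $N$ is independent of $\alpha$, the order $\alpha$ is close to 1, and either start may be used.*

*(a) Suppose the integer order master system has a compact asymptotically stable set disjoint from $\{u=0\}$. Then (H) holds for an open set of initial values near it.*

*(b) Suppose that system is three-dimensional and has a hyperbolic periodic orbit with $u\ne0$ and a transverse homoclinic orbit. Then every itinerary of an associated horseshoe is followed by a fractional master satisfying (H).*

*Proof.* Let $X=(u_m,z)$, with vector field $\mathcal F$. Modify $\mathcal F$ outside a large ball so that $X+\mathcal F(X)$ is bounded and Lipschitz. The solutions we construct stay inside the ball. We parametrize solutions by $X^0$ in (2); in case (R) we take $X+D^\alpha X$ constant on $[-1,0]$. Uniformly in $t\ge0$, (2) gives

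$$|X-V_X|=O(\epsilon),\qquad\dot V_X=\mathcal F(V_X)+O(\epsilon). \tag{13}$$

(a) Choose a compact neighborhood $U$ of the stable set, inside its basin, whose forward orbit stays away from $\{u=0\}$. Some time-$t_*$ map sends $U$ into its interior. By (13), if $X^0\in U$ then $V_X$ returns to $U$ at every multiple of $t_*$. This gives (H).

(b) By Smale's theorem, there are two disjoint rectangles $R_0,R_1$ in a cross-section, and an iterate $\Pi$ of the return map that stretches each across both. Every path close to the image of a path crossing $R_0$ or $R_1$ contains subpaths crossing both rectangles.

Fix an itinerary $(i_j)$, and let $X^0$ range over a segment crossing $R_{i_0}$. Suppose that, on a closed subsegment, the $j$th passage point of $V_X$ varies continuously and crosses $R_{i_j}$. By (13) and transversality, the next passage point varies continuously and lies within $O(\epsilon)$ of the image under $\Pi$. So on a smaller closed subsegment it crosses $R_{i_{j+1}}$.

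A common point of these nested segments follows the itinerary. Its orbit stays near a compact set of orbit segments that avoid the invariant set $\{u=0\}$, so (H) holds. ∎

The classical Lorenz system, with parameters $(10,28,8/3)$, has such a homoclinic orbit [19]. Theorems 1(a) and 2(a) therefore apply, for $\alpha$ close to 1, to a family of fractional Lorenz masters realizing every sequence of two symbols.

Balanced chaotic masters also exist. Let $\mathbf x$ be one of these Lorenz solutions, started from rest, with vector field $\mathcal F$. Take $z=(\mathbf x,\mathbf y)$ and

$$D^\alpha\mathbf y=\mathcal F(\mathbf x)-L\mathbf y,\qquad\mathbf y^0=\mathcal F(\mathbf x^0)/L,\qquad M(z)=-LI+\frac{\mathcal F(\mathbf x)\,\mathbf y^T}{|\mathbf y|^2},$$

with $M$ cut off near $\mathbf y=0$. Then $u_m=\mathbf y$ is a master, and it is bounded because $\kappa_L$ is integrable. Equation (13) for the pair $(\mathbf x,\mathbf y)$ gives $|L\mathbf y-\mathcal F(\mathbf x)|\le C/L+O(\epsilon)$. Moreover, $|\mathcal F(\mathbf x)|$ is bounded below near the horseshoe.

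Fix $L$ large, and then take $\epsilon$ small. Then $|\mathbf y|$ is bounded below and $|\mathcal F(\mathbf x)|\le\frac32L|\mathbf y|$. The two largest eigenvalues of $(M+M^T)/2$ have sum at most $-L/2$, so (H) holds. Since $L\mathbf y=D^\alpha(\mathbf x-\mathbf y)$, Eq. (7) gives (B1). This autonomous chaotic system therefore synchronizes projectively for all time without control, and every positive gain selects the factor.

In summary, we have proved that projective synchronization occurs in fractional order chaotic systems without control. We have also proved that the feedback of [11] works with a gain that is exponentially small in $1/(1-\alpha)$, and that this order is optimal. For balanced masters the threshold disappears.

We have not evaluated the constants. In particular, we have not proved that the Chen example of [11] at $\alpha=0.9$ lies in the range covered, or that its attractor satisfies (H) or is balanced. Attractors that touch the invariant axis, and the uncontrolled Caputo problem for balanced masters on infinite time intervals, remain open.
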